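\documentclass[12pt]{amsart}

\usepackage[a4paper,margin=3.2cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\cx}[1]{\lVert #1\rVert}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\fl}[1]{\lfloor #1\rfloor}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bE}{\mathbb{E}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title[The normal order of integer complexity]{The normal order of integer complexity and higher order digits}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The complexity $\cx n$ is the least number of ones needed to write $n$ with additions and multiplications. We study the question whether $\cx n/\log n$ has a typical value. The natural lower bound for such a value comes from counting the integers of complexity at most $k$. We prove that this bound is attained: there is a constant $\lambda$ such that there are $\lambda^{k+o(k)}$ of these integers, and they include every positive integer up to $\lambda^{k-o(k)}$. Hence, with $C=1/\log\lambda$, we have $\cx n\le (C+o(1))\log n$ for all $n$, and $\cx n\sim C\log n$ for almost all integers and almost all primes. We also characterize $C$ as the infimum over all bases of the mean cost of a digit, and show that $C>2.912$. The existence of a normal order extends to a general class of functions that are subadditive under both sums and products.
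\end{abstract}

\maketitle

\section{Introduction}

The \emph{complexity} $\cx n$ of a positive integer $n$ is defined by $\cx 1=1$ and, for $n\ge2$,
\[
 \cx n:=\min\bigl\{\cx a+\cx b:\ 1\le a,b<n,\ \ a+b=n\text{ or }ab=n\bigr\}.
\]
It is the least number of ones in an expression for $n$ built from sums, products and parentheses. For example, $6=(1+1)(1+1+1)$ and $\cx 6=5$. The notion goes back to Mahler and Popken \cite{MP}, and its growth is the subject of problem F26 in Guy's collection \cite{GuyBook}. The classical bounds (see \cite{Guy}) are
\begin{equation}\label{eq:classical}
 3\log_3 n\le\cx n\le 3\log_2 n\qquad(n\ge2).
\end{equation}
So $\cx n/\log n$ lies between $2.73$ and $4.33$, and the powers of $3$ attain the lower bound. This paper is about the following question.

\medskip
\emph{Is there a constant $C$ such that $\cx n\sim C\log n$ for almost all $n$, and can infinitely many integers be substantially more complex than the typical one?}
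\medskip

Most upper bounds come from Horner's rule. Fix a base $B$ and build $n$ from its digits, passing from $x$ to $Bx+r$ at every step. The number of ones spent on a step depends on the digit $r$. In base $2$ it is two for $r=0$ and three for $r=1$. In a composite base one can save ones by choosing the order of the multiplications according to $r$. What this method yields is summarized by the next theorem.

\begin{thm}[\cite{Guy}, \cite{KO}]\label{thm:known}
Suppose that $\cx{Bx+r}\le\cx x+c_r$ for all $x\ge1$ and $0\le r<B$, and put $\bar c=(c_0+\dots+c_{B-1})/(B\log B)$.
\begin{enumerate}
\item[(a)] $\cx n\le(\bar c+o(1))\log n$ as $n\to\infty$ in a set of density one.
\item[(b)] The same holds as $n\to\infty$ through all integers.
\end{enumerate}
\end{thm}

Part (a) is an argument of Isbell, reported by Guy. It was applied with larger and larger bases in \cite{AL}, \cite{Cord} and \cite{Amano}, which brought the constant down to about $3.236$. Algorithms that vary the base from step to step were analysed by Steinerberger \cite{St} and Shriver \cite{Sh}. The passage from almost all integers to all integers is a recent advance of Konyagin and Oganesyan \cite{KO}. They also proved that $\cx n\ge3.06\log_3n\approx2.785\log n$ for almost all $n$.

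These results allow the typical size of $\cx n/\log n$ to oscillate, or to stay below the limit superior. They also allow general expressions to be much better than Horner's rule in any base. The computations in \cite{Ir} suggest that the logarithm of the least integer of complexity $k$ is asymptotically linear in $k$. To our knowledge neither this, nor the existence of a normal or average order $C\log n$, has been proved. In Section~\ref{sec:classical} we prove all three statements. They follow from the formula
\begin{equation}\label{eq:main}
 \#\{n:\cx n\le k\}=e^{k/C+o(k)},\qquad\text{where } C=\limsup_{n\to\infty}\frac{\cx n}{\log n}.
\end{equation}
We also raise the lower bound $2.785$ to $2.912$.

Our tool is the passage to \emph{higher order}, as in the study of random Cantor sets. Dekking and Simon \cite{DS} gave a sufficient condition for the difference of two such sets to contain an interval. It involves one coefficient for each residue class modulo the base, and it can be applied again after many construction steps have been merged into one. Dekking and Kuijvenhoven \cite{DK} showed that under natural assumptions the condition becomes sharp in this way. Their proof combines a product formula for the higher order coefficients with a bound on how unevenly these are distributed, which they call skewness. Our argument also merges many steps into one, with Theorem~\ref{thm:known} as the sufficient condition. In Section~\ref{sec:growth} it leads to the result that this theorem is sharp: $C$ is the infimum of the constants $\bar c$.

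Two difficulties have no counterpart in \cite{DK}. First, our coefficients can be very skew, and we have to even them out by an extra step, whose cost must be accounted for exactly. Second, our steps have different bases, so a merged step has no base of its own. Both are dealt with in Section~\ref{sec:higher}. Since only two inequalities for $\cx n$ are used, we work with a general cost function until Section~\ref{sec:classical}.

\section{Construction}\label{sec:construction}

Logarithms without a subscript are natural. We write $e(y)=e^{2\pi iy}$, and $\{y\}$ for the fractional part of $y$. The number of divisors of $m$ is $\tau(m)$. We use the standard facts that $\tau(m)\ll_\eta m^\eta$ for every $\eta>0$, and that $(H,2H]$ contains $\gg H/\log H$ primes for $H\ge2$.

\subsection{Cost functions}

\begin{defn}
A \emph{cost function} is a map $f:\{1,2,\dots\}\to[0,\infty)$ with
\[
 f(m+n)\le f(m)+f(n),\qquad f(mn)\le f(m)+f(n)
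\]
for all $m,n\ge1$. We put $f(0):=0$.
\end{defn}

Complexity is a cost function. From now on a cost function $f$ is fixed, and constants may depend on it. Since $f(2x+r)\le f(x)+f(2)+f(1)$ for $r=0,1$, the number
\[
 C:=\limsup_{n\to\infty}\frac{f(n)}{\log n}
\]
is finite. For each $\varepsilon>0$ there is thus a $K_\varepsilon\ge0$ with
\begin{equation}\label{eq:fbound}
 f(n)\le(C+\varepsilon)\log n+K_\varepsilon\qquad(n\ge1).
\end{equation}

\subsection{Digits}

A \emph{digit} is a pair of integers $g=(D,r)$ with $0\le r<D$. We call $D$ its \emph{base} and $r+D\bZ$ its \emph{class}, and we identify $g$ with the map $x\mapsto Dx+r$. The composition of two digits is again a digit:
\[
 (D,r)\circ(D',r')=(DD',\,Dr'+r).
\]
The \emph{cost} of a digit is
\[
 c(g)=c(D,r):=\sup_{x\ge1}\bigl(f(Dx+r)-f(x)\bigr).
\]
It is non-negative, since otherwise $f$ would tend to $-\infty$ along an orbit of $g$. From the definitions we have
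\begin{equation}\label{eq:subadd}
 c(g\circ g')\le c(g)+c(g'),\qquad c(D,r)\le f(D)+f(r).
\end{equation}
In particular every digit satisfies
\begin{equation}\label{eq:crude}
 c(D,r)\le2(C+\varepsilon)\log D+2K_\varepsilon .
\end{equation}
The \emph{mean cost} of a base $B\ge2$ is
\[
 \bar c(B):=\frac1{B\log B}\sum_{r=0}^{B-1}c(B,r).
\]

\subsection{Random digits}

A \emph{random digit} $G=(D,R)$ is a random variable whose values are finitely many digits, each taken with positive probability. The base $D$ is random too, and its values are called the \emph{bases of $G$}. In a composition $G\circ G'$ the two random digits are always independent.

One example will be used twice. For a finite non-empty set $P$ of positive integers, let
\[
 S_P:=(a,t),
\]
where $a$ is uniform on $P$ and, given $a$, $t$ is uniform on $\{0,\dots,a-1\}$.

\section{Columns and coefficients}\label{sec:columns}

For a periodic function $\varphi$ on $\bZ$ or on $\mathbb R$, let $\av\varphi$ be its mean over a period. The density of a periodic set $E\subseteq\bZ$ is $\av{\one_E}$.

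\subsection{Column coefficients}

Let $G=(D,R)$ be a random digit. The \emph{column} of an integer $N$ consists of the values of $G$ whose class contains $N$. These are the digits that can serve as the last step in building $N$. We weigh them by the \emph{column coefficient}
\[
 \gamma_G(N):=\bE\bigl[D\,\one\{N\equiv R \bmod D\}\bigr].
\]
The function $\gamma_G$ is periodic and non-negative, and $\av{\gamma_G}=1$. If $D$ is constant and $R$ is the difference modulo $D$ of two independent random residues, these numbers are, up to normalization, the cyclic correlation coefficients of \cite{DS} and \cite{DK}.

In \cite{DK} skewness refers to ratios of neighbouring coefficients. For us an average is more suitable, and we define the \emph{skewness} of $G$ by
\[
 \Delta(G):=\av{\,|\gamma_G-1|\,}.
\]
When it is small, a likely set of digits covers a large part of $\bZ$.

\begin{lem}\label{lem:cover}
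Let $\cG$ be a set of values of $G$, and let $E\subseteq\bZ$ be a periodic set containing the class of each digit in $\cG$. Then
\[
 \bP(G\in\cG)\le\av{\one_E}+\Delta(G).
\]
\end{lem}

\begin{proof}
A digit $g\in\cG$ contributes exactly $\bP(G=g)$ to $\av{\gamma_G\one_E}$, and the other contributions are non-negative. Moreover $\av{\gamma_G\one_E}\le\av{\one_E}+\Delta(G)$.
\end{proof}

\subsection{Spread digits}

\begin{defn}
A random digit $(D,R)$ is \emph{$M$-spread} if for all integers $d\ge1$ and $b$
\[
 \bP\bigl(d\mid D,\ R\equiv b\bmod d\bigr)\le M/d.
\]
\end{defn}

\begin{lem}\label{lem:second}
If $G=(D,R)$ is $M$-spread, then $\av{\gamma_G^2}\le M\,\bE\,\tau(D)$.
\end{lem}

\begin{proof}
Let $G'=(D',R')$ be an independent copy of $G$ and put $d_0=\gcd(D,D')$. The classes of $G$ and $G'$ meet only if $R\equiv R'\bmod d_0$, and then their intersection has density $d_0/(DD')$. Hence
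\begin{align*}
 \av{\gamma_G^2}&=\bE\bigl[d_0\,\one\{R\equiv R'\bmod d_0\}\bigr]\\
 &\le\bE\sum_{d\mid D}d\;\bP\bigl(d\mid D',\ R'\equiv R\bmod d\ \big|\ G\bigr)\le M\,\bE\,\tau(D).\qedhere
\end{align*}
\end{proof}

A random digit of small skewness becomes spread after some of its values are discarded.

\begin{lem}\label{lem:trim}
If $\Delta(G)\le1/4$, then there is an $8$-spread random digit all of whose values are values of $G$.
\end{lem}

\begin{proof}
We remove values of $G$ in rounds. Suppose that there is a pair $(d,b)$ for which the remaining values $(D,r)$ with $d\mid D$ and $r\equiv b\bmod d$ have total probability more than $4/d$. Then we remove these values. This stops after finitely many rounds.

Let $(d_i,b_i)$ be the pair used in round $i$, and $m_i>4/d_i$ the probability removed. The set $E=\bigcup_i(b_i+d_i\bZ)$ has density at most $\sum_i m_i/4\le1/4$, and it contains the class of every removed digit. By Lemma~\ref{lem:cover} the removed digits have total probability at most $1/2$. So $G$, conditioned on not being removed, is $8$-spread.
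\end{proof}

\section{The basic result for cost functions}\label{sec:basic}

We need Theorem~\ref{thm:known}(b) in the following form.

\begin{thm}\label{thm:basic}
For every cost function and every base $B\ge2$ we have $C\le\bar c(B)$.
\end{thm}

For integer complexity the credit belongs to Konyagin and Oganesyan \cite{KO}. A complete proof for cost functions is given in Section~\ref{sec:proof}. It does not depend on the sections in between.

The bound \eqref{eq:crude} only shows that $\bar c(B)\le2C+o(1)$ as $B\to\infty$. Our task is to find bases in which almost all digits cost half as much as \eqref{eq:crude} allows.

\section{Higher order digits}\label{sec:higher}

The \emph{$n$-th order digit} $G^{(n)}$ of a random digit $G$ is the composition of $n$ independent copies of $G$. By \eqref{eq:subadd}, an inequality $c(D,r)\le\rho\log D$ that holds for all values of $G$ also holds for all values of $G^{(n)}$.

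\subsection{The product formula}

For a periodic function $\varphi$ on $\bZ$ put
\[
 (\cM_G\varphi)(N):=\sum_{(D,r):\ D\mid N-r}\bP\bigl(G=(D,r)\bigr)\,D\,\varphi\Bigl(\frac{N-r}{D}\Bigr).
\]
These operators resemble the expectation matrices of \cite{DK}.

\begin{lem}\label{lem:product}
We have $\gamma_{G\circ G'}=\cM_G\gamma_{G'}$ and $\Delta(G\circ G')\le\Delta(G)+\Delta(G')$. In particular
\[
 \gamma_{G^{(n)}}=\cM_G^{\,n}1,\qquad\Delta(G^{(n)})\le n\,\Delta(G).
\]
\end{lem}

\begin{proof}
An integer $N$ lies in the class of $(D,r)\circ(D',r')$ if and only if $D\mid N-r$ and $(N-r)/D\equiv r'\bmod D'$. This gives the first identity. The operator $\cM_G$ is positive and preserves means, so $\av{|\cM_G\varphi|}\le\av{|\varphi|}$. Since $\cM_G1=\gamma_G$, we have
\[
 \gamma_{G\circ G'}-1=\cM_G(\gamma_{G'}-1)+(\gamma_G-1),
\]
and the inequality follows.
\end{proof}

\subsection{Reducing the skewness}

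A digit of $S_P$ with base $a$ passes each coefficient of $G$ on to $a$ neighbouring columns. Indeed, Lemma~\ref{lem:product} gives
\begin{equation}\label{eq:dilates}
 \gamma_{S_P\circ G}(N)=\frac1{\#P}\sum_{a\in P}\gamma_G(\fl{N/a}).
\end{equation}
The next lemma says that for an $M$-spread digit, slightly more than $M$ values of $a$ make this average almost constant. Its proof uses a classical way of estimating sums of dilates of a periodic function, by Parseval's identity and a count of divisors (compare \cite{Gal}).

\begin{lem}\label{lem:skew}
Let $G$ be $M$-spread, with all bases at most $Y$. Let $P\subseteq[1,Y]$ be a non-empty set of integers, each coprime to every base of $G$. Then for $0<\eta\le1$
\[
 \Delta(S_P\circ G)^2\ll_\eta Y^\eta\,\frac{M}{\#P}.
\]
\end{lem}

\begin{proof}
Let $Q$ be the least common multiple of the bases of $G$. For real $y$ put $\Phi(y)=\gamma_G(\fl y)-1$. This function has period $Q$. For rational $\theta$ let
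\[
 \widehat\gamma(\theta)=\av{\gamma_G(N)e(-\theta N)},\qquad \widehat\Phi(\theta)=\av{\Phi(y)e(-\theta y)}
\]
be the Fourier coefficients on $\bZ$ and on $\mathbb R$. Then $\widehat\Phi(\theta)=0$ for $\theta\in\bZ$, and otherwise $\widehat\Phi(\theta)=\widehat\gamma(\theta)\int_0^1e(-\theta s)\,ds$. So
\begin{equation}\label{eq:decay}
 |\widehat\Phi(\theta)|\le|\widehat\gamma(\theta)|\min(1,|\theta|^{-1}).
\end{equation}
Let $\Theta$ be the set of $\theta$ with $\widehat\Phi(\theta)\ne0$. As $\gamma_G$ is a linear combination of indicator functions of classes, the reduced denominator of any $\theta\in\Theta$ divides a base of $G$. It is therefore at most $Y$, and coprime to every element of $P$.

For $y\in[N,N+1)$ we have $\fl{y/a}=\fl{N/a}$. By \eqref{eq:dilates}, the Cauchy--Schwarz inequality and Parseval's identity,
\[
 (\#P)^2\Delta(S_P\circ G)^2\le\Bigl\langle\Bigl(\sum_{a\in P}\Phi(y/a)\Bigr)^2\Bigr\rangle
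 =\sum_{a,a'\in P}\ \sum_{\substack{\theta,\theta'\in\Theta\\ \theta/a=\theta'/a'}}\widehat\Phi(\theta)\overline{\widehat\Phi(\theta')}.
\]
Bound each term by $(|\widehat\Phi(\theta)|^2+|\widehat\Phi(\theta')|^2)/2$ and use the symmetry between $(a,\theta)$ and $(a',\theta')$. This gives
\begin{equation}\label{eq:nu}
 (\#P)^2\Delta(S_P\circ G)^2\le\sum_{\theta\in\Theta}\nu(\theta)|\widehat\Phi(\theta)|^2,
\end{equation}
where $\nu(\theta)$ is the number of pairs $(a,a')\in P^2$ with $\theta a'/a\in\Theta$.

For such a pair write $\theta=h/d$ and $\theta a'/a=h'/d'$ in lowest terms. Then $ha'd'=h'da$. Since $a$ is coprime to $d'$, it divides $ha'$. Also $0<|h|\le Y|\theta|$. Hence
\[
 \nu(\theta)\le\sum_{a'\in P}\tau(|h|a')\ll_\eta\#P\cdot(Y^2|\theta|)^{\eta/3}.
\]
Now write $\theta=\xi+j$ with $\xi\in Q^{-1}\bZ\cap(0,1)$ and $j\in\bZ$, and note that $\widehat\gamma(\theta)=\widehat\gamma(\xi)$. The sum
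\[
 \sum_{j\in\bZ}|\xi+j|^{\eta/3}\min(1,|\xi+j|^{-2})
\]
is bounded by an absolute constant. By \eqref{eq:decay}, the right side of \eqref{eq:nu} is therefore
\[
 \ll_\eta\#P\cdot Y^{2\eta/3}\sum_\xi|\widehat\gamma(\xi)|^2\le\#P\cdot Y^{2\eta/3}\av{\gamma_G^2}.
\]
Finally $\av{\gamma_G^2}\ll_\eta MY^{\eta/3}$ by Lemma~\ref{lem:second}.
\end{proof}

\subsection{A common base}

Theorem~\ref{thm:basic} needs a single base. If $n$ is much larger than the number of primes dividing the bases of $G$, then the base of $G^{(n)}$ has an almost deterministic factorization. On the other hand, Lemma~\ref{lem:product} controls $G^{(n)}$ only for $n$ smaller than $1/\Delta(G)$. The hypotheses of the next lemma leave room for both requirements.

\begin{lem}\label{lem:base}
Fix $\rho\ge0$ and $m\ge1$. Suppose that for infinitely many integers $Z$ there is a random digit $G$ with the following properties.
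\begin{enumerate}
\item[(i)] $\Delta(G)\le Z^{-7}$.
\item[(ii)] Every base of $G$ lies in $[2,Z^m]$ and has no prime factor above $2Z$.
\item[(iii)] Every value $(D,r)$ of $G$ satisfies $c(D,r)\le\rho\log D$.
\end{enumerate}
Then $\inf_B\bar c(B)\le\rho$.
\end{lem}

\begin{proof}
Let $Z\to\infty$ through these integers, put $n=Z^6$, and write $G^{(n)}=(D,R)$. For a prime $p\le2Z$, the exponent $v_p(D)$ of $p$ in $D$ is a sum of $n$ independent variables with values in $[0,m\log_2Z]$. Let $\mu_p$ be its expectation. Call a value of $G^{(n)}$ \emph{regular} if
\[
 |v_p(D)-\mu_p|\le Z^4\qquad\text{for all primes }p\le2Z.
\]
By Chebyshev's inequality the probability of an irregular value is at most
\[
 2Z\cdot\frac{Z^6(m\log_2Z)^2}{Z^8}=o(1).
\]
Define
\[
 B:=\prod_{p\le2Z}p^{\fl{\mu_p+Z^4}}.
\]
The base $D$ of a regular value divides $B$, and $\log(B/D)\le4Z^5\log(2Z)$. As $B\ge D\ge2^n$, we get
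\begin{equation}\label{eq:pad}
 \log(B/D)=o(\log B),
\end{equation}
uniformly over the regular values.

Let $E$ be the union of the classes of the regular values. It has period $B$. By (i) and Lemma~\ref{lem:product} we have $\Delta(G^{(n)})\le1/Z$, so by Lemma~\ref{lem:cover} the density of $E$ is $1-o(1)$.

If $r\in E\cap[0,B)$, then $r=Dt+R$ for some regular value $(D,R)$ and some integer $0\le t<B/D$. This means that
\[
 (B,r)=(D,R)\circ(B/D,t).
\]
By (iii), \eqref{eq:subadd}, \eqref{eq:crude} and \eqref{eq:pad} we obtain $c(B,r)\le(\rho+o(1))\log B$. The other $o(B)$ digits with base $B$ cost $O(\log B)$ each, by \eqref{eq:crude}. Thus $\bar c(B)\le\rho+o(1)$.
\end{proof}

\section{The growth rate connection}\label{sec:growth}

We now show that any large set of cheap integers produces a base of small mean cost. Nothing has to be known about the structure of this set.

\subsection{A counting characterization}

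\begin{prop}\label{prop:key}
Let $0\le\alpha<1$ and $\kappa\ge0$. Suppose that for infinitely many integers $X$ there is a set $A$ of at least $X^\alpha$ integers in $(X/2,X]$ on which $f\le\kappa\log X$. Then
\begin{equation}\label{eq:key}
 \inf_B\bar c(B)\le\frac{\kappa+2C(1-\alpha)}{2-\alpha},
\end{equation}
and consequently $C\alpha\le\kappa$.
\end{prop}

\begin{proof}
Fix $0<\varepsilon<1/2$ and put $L=\lceil1/\varepsilon\rceil$. Let $X\to\infty$ through the given integers, and put
\[
 H=X^{1-\alpha+\varepsilon},\qquad Z=X^3.
\]
Implied constants may depend on $\varepsilon$. For large $X$ we have $2HX\le Z$. We construct a random digit as in Lemma~\ref{lem:base}.

\smallskip
\emph{Step 1: a digit whose skewness tends to zero.}
Divide the primes in $(H,2H]$ into $2L$ groups whose sizes differ by at most one. As $H\ge X^\varepsilon$, an element of $A$ is divisible by at most $L$ of these primes. So it is coprime to all members of at least half of the groups. By averaging there are a group $P_1$ and a set $A'\subseteq A$ with $\#A'\ge X^\alpha/2$ such that no prime of $P_1$ divides an element of $A'$. Note that $\#P_1\gg H/\log X$.

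Let $G_0=(n,0)$ with $n$ uniform on $A'$. At most $X/d$ elements of $A'$ are divisible by $d$, so $G_0$ is $2X^{1-\alpha}$-spread. Put $G_1=S_{P_1}\circ G_0$. Lemma~\ref{lem:skew}, with $Y=Z$ and $\eta=\varepsilon/6$, gives
\[
 \Delta(G_1)^2\ll X^{\varepsilon/2}\,\frac{X^{1-\alpha}\log X}{H}=o(1).
\]
The bases of $G_1$ lie in $(HX/2,Z]$. By \eqref{eq:subadd} and \eqref{eq:crude}, each value of $G_1$ costs at most
\begin{equation}\label{eq:costone}
 \kappa\log X+2(C+\varepsilon)\log H+O(1).
\end{equation}

\smallskip
\emph{Step 2: passing to order $L$.}
By Lemma~\ref{lem:product} we have $\Delta(G_1^{(L)})\le1/4$ for large $X$. Lemma~\ref{lem:trim} yields an $8$-spread random digit $G_2$, each value of which is a composition of $L$ values of $G_1$. The bases of $G_2$ lie in $((HX/2)^L,Z^L]$, and their prime factors are at most $Z$.

\smallskip
\emph{Step 3: a second reduction of the skewness.}
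Let $P_2$ be the set of products of $16$ distinct primes from $(Z,2Z]$. Then $\#P_2\gg(Z/\log Z)^{16}$. The elements of $P_2$ are coprime to the bases of $G_2$, and for large $X$ they are at most $Z^{17}$. Put $G_3=S_{P_2}\circ G_2$. Lemma~\ref{lem:skew}, with $Y=Z^{L+17}$ and $\eta=1/(L+17)$, gives
\[
 \Delta(G_3)^2\ll Z\,\frac{(\log Z)^{16}}{Z^{16}}.
\]
So for large $X$ the digit $G_3$ satisfies (i) and (ii) of Lemma~\ref{lem:base}, with $m=L+17$.

\smallskip
\emph{Step 4: the cost.}
By \eqref{eq:crude} a value of $S_{P_2}$ costs at most $102(C+\varepsilon)\log X+O(1)$. A value of $G_3$ costs at most this amount plus $L$ times \eqref{eq:costone}. The logarithm of its base is at least $L(2-\alpha+\varepsilon)\log X-O(1)$. Since $1/L\le\varepsilon$, property (iii) holds for large $X$ with
\[
 \rho=\frac{\kappa+2(C+\varepsilon)(1-\alpha+\varepsilon)+102(C+\varepsilon)\varepsilon}{2-\alpha+\varepsilon}+\varepsilon .
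\]
Apply Lemma~\ref{lem:base} and let $\varepsilon\to0$ to get \eqref{eq:key}. By Theorem~\ref{thm:basic} the left side of \eqref{eq:key} is at least $C$. So $C(2-\alpha)\le\kappa+2C(1-\alpha)$, that is, $C\alpha\le\kappa$.
\end{proof}

\begin{thm}\label{thm:general}
Let $f$ be a cost function with $C=\limsup f(n)/\log n>0$.
\begin{enumerate}
\item[(a)] $C=\inf_{B\ge2}\bar c(B)$.
\item[(b)] For $0<\kappa\le C$ we have, as $X\to\infty$,
\[
 \#\{n\le X: f(n)\le\kappa\log X\}=X^{\kappa/C+o(1)}.
\]
\end{enumerate}
\end{thm}

\begin{proof}
If $\alpha<1$ and $\kappa>C$, then Proposition~\ref{prop:key} applies to the set of all integers in $(X/2,X]$. Letting $\alpha\to1$ and $\kappa\to C$ in \eqref{eq:key} gives $\inf_B\bar c(B)\le C$. Together with Theorem~\ref{thm:basic} this proves (a).

By \eqref{eq:fbound}, the set in (b) contains every $n$ with $(C+\varepsilon)\log n\le\kappa\log X-K_\varepsilon$. This gives the lower bound.

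Suppose that the upper bound fails. Then for some $\beta>\kappa/C$ the set has at least $X^\beta$ elements along a sequence $X\to\infty$. One of the intervals $(Y/2,Y]$, with $Y<2X$ a power of $2$, contains a subset $A$ of at least $X^{\beta-o(1)}$ of these elements. In particular $Y\ge X^{\beta-o(1)}$. Along a subsequence, $\log X/\log Y$ thus tends to some $s\in[1,1/\beta]$.

Choose $\kappa'$ and $\beta'$ with $\kappa<\kappa'<C\beta'<C\beta$. For large $X$ in the subsequence we have $\#A\ge Y^{\beta's}$, and $f\le\kappa's\log Y$ on $A$. Since $\beta's<1$, Proposition~\ref{prop:key} gives $C\beta's\le\kappa's$. This is a contradiction.
\end{proof}

\subsection{Range of the theorem}

One still has a cost function if further operations are admitted in the expressions, such as subtraction or exponentiation. The same is true if one counts operations instead of ones, after adding $1$ to the count. In each of these variants $f(n)/\log n$ converges to its limit superior along a set of density one. This follows from Theorem~\ref{thm:general}(b) if $C>0$, and it is trivial if $C=0$.

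Neither inequality in the definition of a cost function can be dropped. The binary digit sum satisfies the inequality for sums. Its constant $C$ is $1/\log2$, but its normal order is $\frac12C\log n$. The number of prime factors, counted with multiplicity, satisfies the inequality for products. Again $C=1/\log2$, but the normal order is $\log\log n$.

The theorem gives no closed form for $C$. It also gives no lower bound for individual integers, and so it does not touch the question whether $\cx{2^m}=2m$ for all $m\ge1$.

\section{The complexity of Mahler and Popken}\label{sec:classical}

In this section $f(n)=\cx n$, and we put $\lambda:=e^{1/C}$.

\subsection{A lower bound for the constant}

Counting arguments for integers of small complexity appear in \cite{AZ} and \cite{KO}. The following one uses a weighted sum.

\begin{lem}\label{lem:numeric}
The series $\sum_n n^9\,31^{-\cx n}$ converges. Consequently
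\[
 C\ge\frac{10}{\log31}>2.912,\qquad \lambda\le31^{1/10}<3^{1/3}.
\]
\end{lem}

\begin{proof}
Put $w(1)=1$ and $w(n)=n^9\,31^{-\cx n}$ for $n\ge2$, and let $W(Y)=\sum_{n\le Y}w(n)$. By \eqref{eq:classical} we have $31^{-\cx n}\le n^{-9}$, so $w\le1$.

Call $n\ge2$ an \emph{atom} if there is no factorization $n=ab$ with $a,b\ge2$ and $\cx n=\cx a+\cx b$. Every $n\ge2$ is a product of atoms whose complexities add up to $\cx n$. Hence
\begin{equation}\label{eq:euler}
 W(Y)\le\prod_{\text{atoms }n\le Y}\bigl(1+w(n)+w(n)^2+\cdots\bigr).
\end{equation}
The complexities of $1,\dots,16$ are
\[
 1,\ 2,\ 3,\ 4,\ 5,\ 5,\ 6,\ 6,\ 6,\ 7,\ 8,\ 7,\ 8,\ 8,\ 8,\ 8.
\]
So the atoms up to $16$ are $2,3,5,7,11,13$. Their weights are at most
\[
 0.533,\quad0.661,\quad0.069,\quad0.046,\quad0.003,\quad0.013,
\]
and they contribute a factor less than $7.23$ to \eqref{eq:euler}. The terms $n=1,2,3,4,6,9$ show that $W(15)\ge3.25$.

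We prove by induction that $W(Y)\le18$. This holds for $Y\le16$. Let $Y\ge17$ and assume that $W(Y-1)\le18$. An atom $n\in[17,Y]$ can be written as $n=a+b$ with $b\le a$ and $\cx n=\cx a+\cx b$.

If $b\le5$, then $\cx b=b$. So $\cx n\le\cx{n-1}+1\le\cx a+b=\cx n$, and therefore
\[
 w(n)\le\frac{(17/16)^9}{31}\,w(n-1)\le0.0557\,w(n-1).
\]
If $b\ge6$, then $n\le2a$ gives $w(n)\le(2/b)^9w(a)$, and we have $\sum_{b\ge6}(2/b)^9<10^{-4}$.

So each atom in $[17,Y]$ has weight at most $0.0557$, and their total weight is at most
\[
 0.0557\,(18-3.25)+18\cdot10^{-4}<0.824.
\]
Using $(1-w)^{-1}\le e^{w/(1-w)}$ in \eqref{eq:euler}, we find
\[
 W(Y)\le7.23\,\exp(0.824/0.9443)<18.
\]
This completes the induction.

The integers in $(X/2,X]$ alone contribute at least $X^{10-C\log31-o(1)}$ to the series. Hence $C\log31\ge10$.
\end{proof}

\subsection{Limit behavior of the complexity}

We can now answer the question of the introduction.

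\begin{thm}\label{thm:main}
Let $C=\limsup\cx n/\log n$ and $\lambda=e^{1/C}$.
\begin{enumerate}
\item[(a)] Each of the following equals $\lambda^{k+o(k)}$ as $k\to\infty$: the least integer of complexity $k$, the number of integers of complexity $k$, and the number of integers of complexity at most $k$.
\item[(b)] For $0<\varepsilon<C$, the number of $n\le X$ with
\[
 \bigl|\,\cx n-C\log n\,\bigr|>\varepsilon\log n
\]
is at most $X^{1-\varepsilon/C+o(1)}$. In particular $C\log n$ is a normal order of $\cx n$, both on the integers and on the primes.
\item[(c)] As $X\to\infty$,
\[
 \frac1X\sum_{n\le X}\cx n\ \sim\ \max_{n\le X}\cx n\ \sim\ C\log X .
\]
\end{enumerate}
\end{thm}

\begin{proof}
Let $A(k)$ be the number of integers of complexity at most $k$. By \eqref{eq:classical} they are all at most $3^{k/3}$. Theorem~\ref{thm:general}(b), with $X=3^{k/3}$ and $\kappa=3/\log3$, gives $A(k)=\lambda^{k+o(k)}$. This is \eqref{eq:main}.

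Let $\ell(k)$ be the least integer of complexity at least $k$. Since $\cx{n+1}\le\cx n+1$, its complexity is exactly $k$. We have $\ell(k)\le A(k)$, and $\ell(k)\ge\lambda^{k-o(k)}$ by \eqref{eq:fbound}.

It remains in (a) to find enough integers of complexity exactly $k$. Fix $0<\delta<1/3$ and put $j=\lceil\delta k\rceil$. Consider the disjoint intervals
\[
 [3^jm,\,3^j(m+1)),\qquad1\le m<\ell(k-3j).
\]
There are $\lambda^{k-3j+o(k)}$ of them, and each starts with an integer of complexity at most $k$. At most $A(k)/3^j$ of them consist entirely of such integers. This is a vanishing proportion, because $\lambda^3<3$ by Lemma~\ref{lem:numeric}. In each of the other intervals, the first integer of complexity above $k$ is preceded by one of complexity exactly $k$. Letting $\delta\to0$ proves (a).

Only finitely many $n$ satisfy $\cx n>(C+\varepsilon)\log n$. Those $n\le X$ with $\cx n<(C-\varepsilon)\log n$ are among the integers counted in Theorem~\ref{thm:general}(b) with $\kappa=C-\varepsilon$. As there are $X^{1-o(1)}$ primes up to $X$, this proves (b). Part (c) follows from (b) and \eqref{eq:fbound}.
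\end{proof}

\begin{remark}
By part (b), a bound $\cx n\le\kappa\log n$ that holds on a set of positive upper density implies $C\le\kappa$, whatever method produced it. It then holds, up to $o(\log n)$, for all $n$. At present Lemma~\ref{lem:numeric} and the upper bound in \cite{KO} place $C$ between $2.912$ and about $3.236$.
\end{remark}

\section{Proof of the basic result}\label{sec:proof}

We now prove Theorem~\ref{thm:basic}. The base $B$ digits of a given integer $N$ may all be expensive. The remedy, for which we credit \cite{KO}, is to divide $N$ first by an auxiliary integer $a$ that is small compared with $N$. When $a$ is chosen at random, nearly every digit of the quotient is close to uniformly distributed.

\subsection{Equidistribution of quotients}

We use van der Corput's derivative test \cite[Theorems 5.9, 5.11 and 5.13]{Ti}. Let $q\ge2$ and $H\ge1$ be integers. Let $\varphi$ be a real function on $[H,2H]$ with a continuous $q$-th derivative satisfying $0<\Lambda\le|\varphi^{(q)}|\le u\Lambda$. Then
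\begin{equation}\label{eq:vdc}
 \sum_{H<a\le2H}e(\varphi(a))\ll_{q,u}H\Lambda^{1/(2^q-2)}+H^{1-4/2^q}\Lambda^{-1/(2^q-2)}.
\end{equation}

\begin{lem}\label{lem:equi}
Fix $m\ge2$ and an interval $I\subseteq[0,1)$. As $H\to\infty$, the proportion of integers $a\in(H,2H]$ with $\{y/a\}\in I$ tends to the length of $I$, uniformly for real $y\in[H^2,H^m]$.
\end{lem}

\begin{proof}
By Weyl's criterion it suffices to show that for each fixed integer $h\ne0$ the sum of $e(hy/a)$ over $H<a\le2H$ is $o(H)$, uniformly in $y$.

Let $q$ be the integer with $H^{q-1/2}<y\le H^{q+1/2}$. Then $2\le q\le m+1$. The function $\varphi(a)=hy/a$ satisfies the hypothesis of \eqref{eq:vdc} with $u=2^{q+1}$ and $\Lambda=q!\,|h|\,y\,(2H)^{-q-1}$. Here
\[
 H^{-3/2}\ll_{h,m}\Lambda\ll_{h,m}H^{-1/2}.
\]
So the first term in \eqref{eq:vdc} is $o(H)$. The second is $o(H)$ too, because $\frac32(2^q-2)^{-1}<4/2^q$ for $q\ge2$.
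\end{proof}

\subsection{Averaging over the divisor}

\begin{proof}[Proof of Theorem~\ref{thm:basic}]
Fix $B\ge2$ and $0<\varepsilon<1/3$. Let $N$ be large, put $H=\lceil N^\varepsilon\rceil$, and let $J$ be the largest integer with $N/B^J\ge H^2$. Choose an integer $a$ uniformly from $(H,2H]$ and define
\[
 x_j=\Bigl\lfloor\frac N{aB^j}\Bigr\rfloor\quad(0\le j\le J),\qquad
 r_j=\Bigl\lfloor B\Bigl\{\frac N{aB^j}\Bigr\}\Bigr\rfloor\quad(1\le j\le J).
\]
Then $N=ax_0+t$ with $0\le t<a$. Moreover $x_{j-1}=Bx_j+r_j$ and $1\le x_J\le BH$. Hence
\begin{equation}\label{eq:horner}
 f(N)\le c(a,t)+\sum_{j=1}^Jc(B,r_j)+f(x_J).
\end{equation}
By \eqref{eq:fbound} and \eqref{eq:crude}, the first and last terms add up to at most $3(C+\varepsilon)\varepsilon\log N+O(1)$.

For $1\le j\le J$ the number $y=N/B^j$ lies in $[H^2,H^{1/\varepsilon}]$. Lemma~\ref{lem:equi} shows that $\bP(r_j=r)=1/B+o(1)$ for each $0\le r<B$, uniformly in $j$. So
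\[
 \bE\,c(B,r_j)=\bar c(B)\log B+o(1).
\]
Take expectations in \eqref{eq:horner} and use $J\le\log N/\log B$. We obtain
\[
 f(N)\le\bigl(\bar c(B)+3(C+\varepsilon)\varepsilon+o(1)\bigr)\log N .
\]
Letting first $N\to\infty$ and then $\varepsilon\to0$ gives $C\le\bar c(B)$.
\end{proof}

\end{document}
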